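\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{babel}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NF}{{}^{*}\mathbb{F}}
\newcommand{\NZ}{{}^{*}\mathbb{Z}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\Ax}{\operatorname{Axis}}

\begin{document}

\title{Linearity of Definable Sets over Free Groups - An Incidence Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
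A system of equations over a free group, or more generally a first-order formula, defines an incidence relation between two tuples of variables. We prove that if $N$ tuples span no complete bipartite graph $K_{s,s}$ in this relation, then they span at most $N(\log N)^{c}$ incidences, where $c$ depends only on the formula and on $s$. No single exponent $c$ serves all formulas. It follows that a free group does not define an infinite field even in the weak sense of local trace definability.
\end{abstract}

\section*{Introduction}

A system of equations $\Phi(x,y)=1$ over a free group determines a family of varieties, one for each value of the tuple $y$. A formula $\varphi(x,y)$ determines a family of definable sets in the same way. Such families are studied through Makanin-Razborov diagrams \cite{S1}. These are built from shortest homomorphisms, and Berk \cite{Be} showed that the restricted diagram changes with the generating set in which lengths are measured. One would therefore like to know which geometric features belong to the sets themselves. A basic question of this kind is whether the members of a family meet like cosets in an abelian group, or like lines in the plane over a field.

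The known results point both ways. The theory of non-abelian free groups is stable \cite{S8} and $n$-ample for every $n$ \cite{OT}, as are algebraically closed fields. However, no infinite field is definable \cite{BS} or interpretable \cite{Sk} in it, as Pillay had conjectured.

The two kinds of geometry can be told apart by counting. For finite sets of tuples $P$ and $Q$, the \emph{incidence graph} of $\varphi$ is the bipartite graph joining $p\in P$ to $q\in Q$ when $\varphi(p,q)$ holds. Put $N=|P|+|Q|$. Over an infinite field, $N$ points and lines can have on the order of $N^{4/3}$ incidences, although their graph contains no $K_{2,2}$. In one-based theories, $K_{s,s}$-free incidence graphs have $O(N)$ edges \cite{CS}. They have $N(\log N)^{O(1)}$ edges for semilinear relations \cite{BCSTT} and in $1$-semi-equational theories \cite{GMMTY}. Walsberg \cite{W} proposed the bound $O(N^{1+\varepsilon})$ as a general notion of linearity. To our knowledge it was not known for free groups, even for quantifier-free formulas. The closest result there is Razborov's theorem on triple products \cite{Ra}. We prove the bound for all formulas.

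\begin{thmA}
For every formula $\varphi(x,y)$ and every $s$ there is a constant $c$ with the following property. In a non-abelian free group, every $K_{s,s}$-free incidence graph of $\varphi$ on $N\geq3$ vertices has at most $N(\log_{2}N)^{c}$ edges. The same holds in every group elementarily equivalent to a non-abelian free group.
\end{thmA}

The bound does not depend on the lengths of the words involved. Arbitrarily large powers of the logarithm are needed (Proposition \ref{prop:sharp}). The theorem of Sklinos \cite{Sk} follows, in a stronger form (Corollary \ref{cor:field}).

The proof takes place in a nonstandard free group. We single out subgroups, called \emph{closed}, by two conditions on reduced words, and show that every isomorphism between closed subgroups that fixes the standard words preserves all formulas (Theorem \ref{thm:closed}). A typical edge $(p,q)$ of a dense graph lies in a closed subgroup which is an amalgam of a group determined by $p$ and a group determined by $q$. The two factors can then be varied independently, which produces $K_{s,s}$. The constant $c$ is obtained by compactness and is not explicit.

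Section \ref{sec:prelim} states the four results that we take from the work of Sela and of Kharlampovich and Myasnikov. Section \ref{sec:short} explains how to shorten a solution while keeping it outside a Diophantine set. Section \ref{sec:closed} treats closed subgroups, Section \ref{sec:pairs} constructs the amalgam, and Section \ref{sec:count} proves Theorem A and its complements.

\section{Preliminaries\label{sec:prelim}}

We write $\FF$ for the free group of rank 2 with a fixed basis, $|g|$ for word length, and $\Vert g\Vert$ for translation length in the Cayley tree. A product is \emph{reduced} if no cancellation occurs between its factors. Formulas may contain elements of $\FF$ as constants. A formula is \emph{Diophantine} if it is positive existential. In $\FF$ a disjunction of equations is equivalent to an equation, so a Diophantine formula is equivalent to one of the form $\exists z\,R=1$, with $R$ a finite system.

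\subsubsection*{Definable sets}

\begin{thm}[{\cite{KM1}, \cite[Section 2]{KM2}; cf. \cite{S6}}]\label{thm:qe}
Every formula in the variables $r$ is equivalent in $\FF$ to a Boolean combination of formulas $\exists x\,(U(x,r)=1\wedge\neg D(x,r))$, where $U$ is a finite system and $D$ is Diophantine.
\end{thm}

\begin{thm}[{\cite[Section 2]{S8}}]\label{thm:eq}
For every Diophantine formula $D(x,r)$ there is a bound on the length of strictly descending chains of the form $D(\FF,r_{1})\supsetneq D(\FF,r_{1})\cap D(\FF,r_{2})\supsetneq\cdots$.
\end{thm}

Let $\Sigma$ be a compact connected surface with non-empty boundary and $\chi(\Sigma)<0$. Let $S=\pi_{1}(\Sigma)$, with boundary elements $d_{1},\dots,d_{b}$. For non-trivial $s_{1},\dots,s_{b}\in\FF$ put
\begin{equation}\label{eq:floor}
\Gamma=\langle\FF,S,t_{2},\dots,t_{b}\mid d_{1}=s_{1},\ d_{j}=t_{j}s_{j}t_{j}^{-1}\ (j\geq2)\rangle.
\end{equation}
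The surface is \emph{exceptional} if $\chi(\Sigma)=-1$ and it is not a punctured torus.

\begin{thm}[{\cite{S6}, \cite[Theorem 2.1]{GLS}}]\label{thm:floor}
If $\Sigma$ is not exceptional, and $S$ has non-abelian image under some retraction $\Gamma\rightarrow\FF$, then $\FF$ is an elementary subgroup of $\Gamma$.
\end{thm}

\subsubsection*{Shortening}

Limit groups are f.p., and their abelian subgroups are f.g. \cite{S1}. Let $L$ be a limit group which is freely indecomposable relative to a non-abelian f.g. subgroup $L_{0}$. Its relative abelian JSJ decomposition is a finite graph of f.g. groups with non-trivial abelian edge groups, and $L_{0}$ lies in a rigid vertex group. The edge groups at a surface vertex are its boundary subgroups. After subdividing, we may assume that no edge has surfaces at both ends.

The modular group $Mod(L,L_{0})$ fixes $L_{0}$ pointwise. It is generated by Dehn twists around the edges, automorphisms of abelian vertex groups that fix the incident edge groups, and mapping classes of the surfaces that fix their boundaries. Let $y$ and $y_{0}$ be finite generating tuples of $L$ and $L_{0}$. The length of a tuple is the greatest length of an entry.

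\begin{thm}[{\cite[Sections 9 and 10]{S1}}]\label{thm:short}
There are a finite set $\Omega\subseteq L\setminus\{1\}$ and a constant $K$ such that for every $h\in Hom(L,\FF)$ there is $\sigma\in Mod(L,L_{0})$ for which either $h\sigma$ kills an element of $\Omega$, or $|h\sigma(y)|\leq K(1+|h(y_{0})|)$.
\end{thm}

Any choice of generating tuples will do, so the dependence found in \cite{Be} does not affect us.

\subsubsection*{Nonstandard words}

Let $\UU$ be an $\aleph_{1}$-saturated elementary extension of the structure of hereditarily finite sets, whose ordered group of integers $\NZ$ is strongly $\aleph_{1}$-homogeneous. (A special model whose cardinality has uncountable cofinality has these properties.) Definable Skolem functions exist in $\UU$, so the definable closure $\dcl$ of any subset is an elementary submodel. The word \emph{finite} keeps its usual meaning, and sets which are finite in the sense of $\UU$ are called \emph{pseudofinite}.

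For non-negative $m,n\in\NZ$, write $m\lesssim n$ if $m\leq kn$ for some finite $k$, and $m\ll n$ if $km<n$ for all finite $k$. Write $m\asymp n$ if $m\lesssim n\lesssim m$. The classes of $\asymp$ are called \emph{scales}.

Let $\NF$ be the group of reduced words of $\UU$. Its f.g. subgroups are limit groups. It is linear over a field, so descending chains of solution sets of systems over $\NF$ stabilise. We identify $\NF$ with the vertex set of its Cayley tree, and write $[g,g']$ for segments.

A subgroup $G\leq\NF$ is \emph{median-closed} if it contains the median of any three of its elements. In that case, for $g,c\in G$ with $c\neq1$, the projection of $g$ to $\Ax(c)$ lies in $G$, being the median of $g$, $cg$ and $c^{-1}g$.

\begin{lem}\label{lem:centre}
Let $G$ be median-closed, let $g_{1},\dots,g_{k}\in G$, and let $\mu$ be the largest of the numbers $\Vert g_{i}\Vert$ and $\Vert g_{i}g_{j}\Vert$. There is $z\in G$ with $|z^{-1}g_{i}z|\leq2\mu$ for all $i$.
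\end{lem}

\begin{proof}
Discard the trivial $g_{i}$. The axes are pairwise within distance $\mu/2$. Project $1$ to each of them in turn, and let $z$ be the result. Each projection moves the point towards a point which is within $\mu/2$ of any given earlier axis. Neighbourhoods of axes are convex, so $z$ is within $\mu/2$ of every axis.
\end{proof}

The next argument goes back to Remeslennikov \cite{Re}.

\begin{lem}\label{lem:scales}
The translation lengths of a f.g. subgroup of $\NF$ lie in finitely many scales.
\end{lem}

\begin{proof}
Embed $\FF$ in $SL_{2}(\mathbb{Q})$ as a Schottky group for a $p$-adic valuation $v$. Then $\Vert g\Vert\asymp-v(\operatorname{trace}g)$ for all $1\neq g\in\NF$. Elements whose valuations lie in distinct infinite scales are algebraically independent over $\mathbb{Q}$, since the valuations of distinct monomials in them are infinitely far apart. The traces of a f.g. subgroup lie in a f.g. field.
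\end{proof}

\section{Shortening outside a Diophantine set\label{sec:short}}

\begin{lem}\label{lem:standard}
Let $W$ be a finite system over $\FF$, let $D$ be Diophantine, and let $r$ be a tuple in $\NF$. If $W(y)=1\wedge\neg D(y,r)$ has a solution in $\NF$, then it has one in $\FF$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:eq} there are finitely many solutions $y_{i}$ of $W$ in $\FF$ such that, for every $r$, the conjunction of the $D(y_{i},r)$ implies $D(y,r)$ for all solutions $y$ of $W$. This statement transfers to $\NF$.
\end{proof}

The following lemma is a uniformity statement of the kind proved in \cite{S2}. We give a direct proof, combining canonical representatives \cite{RS} with the reduction to a finite alphabet used for free products in \cite{DL}. Let $\boldsymbol{c}$ be the tuple consisting of a basis of $S$ and of $t_{2},\dots,t_{b}$.

\begin{lem}\label{lem:formal}
For every surface $\Sigma$ and finite system $R(\boldsymbol{c},z,r)=1$ there is a constant $K$, independent of $s_{1},\dots,s_{b}$ and of the tuple $r$ in $\FF$, with the following property. If the system has a solution $z$ in the group $\Gamma$ of \eqref{eq:floor}, then it has one whose entries are products of at most $K$ elements of $\FF\cup\boldsymbol{c}^{\pm1}$.
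\end{lem}

\begin{proof}
Let $\tau$ be the universal cover of a trivalent spine of $\Sigma$. The boundary components define \emph{boundary lines} in $\tau$, which we orient $S$-equivariantly. Every path of two edges lies in exactly one boundary line. Place a copy of $\tau$ at each surface vertex of the Bass-Serre tree of $\Gamma$. Its boundary lines correspond to the neighbouring vertices $g\FF$, and the edges of such a line are called \emph{incident} to $g\FF$.

The group $\Gamma$ acts freely on the edges of these copies, with finitely many orbits. Choose representatives, and let $\gamma(e)$ be the element carrying the relevant representative to $e$. There is a finite set $\Phi\ni1$ of words in $\boldsymbol{c}$, depending only on $\Sigma$, such that $\gamma(e)^{-1}g\in\Phi\FF$ whenever $e$ is incident to $g\FF$.

Consider the Bass-Serre path from $g\FF$ to $g'\FF$. At each of its surface vertices it determines two boundary lines. Join their positive ends by a geodesic in $\tau$. An edge of this geodesic is a \emph{flag} if the three-edge subpath centred at it lies in no boundary line. Let $e_{1},\dots,e_{n}$ be all the flags along the path, in order. Then $e_{1}$ is incident to $g\FF$, $e_{n}$ is incident to $g'\FF$, and consecutive flags are incident to a common vertex. So the quotients $u^{-1}v$ of consecutive terms $u,v$ of the sequence
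\[
g,\ \gamma(e_{1}),\ \dots,\ \gamma(e_{n}),\ g'
\]
lie in $\Phi\FF\Phi^{-1}$. Take a free group with one generator for each pair of mutually inverse non-trivial elements of that set. In it, the quotients spell a word $w(g^{-1}g')$, and $w(g^{-1})=w(g)^{-1}$.

Suppose that $g_{1}g_{2}g_{3}=1$. If the centre of the corresponding Bass-Serre tripod is a surface vertex, the three geodesics in its copy of $\tau$ also form a tripod. In every case the flags of the three sides agree along the legs, except for at most two flags on each side. Hence
\begin{equation}\label{eq:lift}
w(g_{i})=a_{i}m_{i}a_{i+1}^{-1}\qquad(i\bmod3),
\end{equation}
where each $m_{i}$ has at most three letters and $m_{1}m_{2}m_{3}$ evaluates to $1$ in $\Gamma$.

We may assume that $R$ consists of such triangular equations, and we fix a solution. Regard \eqref{eq:lift} as a system in the unknowns $a_{i}$ and $w(z)$. Its constants are the $m_{i}$ and the words of the coefficients of $R$, and have bounded total length. It is solvable, hence solvable in the free factor generated by the letters of the constants. Up to renaming letters there are finitely many such systems, so there is a solution of bounded length. Its value in $\Gamma$ solves $R$.
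\end{proof}

Now let $L,L_{0},y,y_{0}$ be as in Theorem \ref{thm:short}. We write $D(h,r)$ for $D(h(y),r)$.

\begin{prop}\label{prop:sharpD}
For every Diophantine formula $D(y,r)$ there is a Diophantine formula $D^{\sharp}(y,r)$ such that the following hold for all $h\in Hom(L,\NF)$ and all tuples $r$ in $\NF$.
\begin{enumerate}
\item If $h$ is injective and $\neg D(h,r)$, then $\neg D^{\sharp}(h_{1},r)$ for some $h_{1}$ which agrees with $h$ on $L_{0}$, and which is either non-injective or satisfies $|h_{1}(y)|\lesssim|h(y_{0})|$.
\item If $\neg D^{\sharp}(h,r)$, then $\neg D(h',r)$ for some $h'$ which agrees with $h$ on $L_{0}$.
\end{enumerate}
If $D$ is quantifier-free, then $D^{\sharp}$ can be taken quantifier-free, with $h'(L)=h(L)$ in (2).
\end{prop}

\begin{proof}
We work in $\FF$ and then transfer. Write $Mod=Mod(L,L_{0})$. If $D$ is quantifier-free, let $D^{\sharp}$ be the conjunction of the formulas $D(h\sigma,r)$ for $\sigma\in Mod$. This is equivalent to a finite conjunction, and Theorem \ref{thm:short} gives the result.

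In general, choose a non-trivial element in each edge group. Call $h$ \emph{degenerate} if it kills one of these elements or maps a surface group to an abelian group. This condition is Diophantine and $Mod$-invariant. It suffices to construct $D^{\sharp}$ satisfying (2), such that for non-degenerate $h$, $D^{\sharp}(h,r)$ implies $D(h\sigma,r)$ for all $\sigma\in Mod$. Then (1) follows from Theorem \ref{thm:short}.

We claim that there are subsets $\mathcal{F}_{1},\dots,\mathcal{F}_{m}$ of $Mod$ with $h\circ Mod=h\circ\mathcal{F}_{1}\cdots\mathcal{F}_{m}$ for all non-degenerate $h$, each of one of three types:
\begin{enumerate}
\item[(a)] a finite set;
\item[(b)] a cyclic group $\langle\tau\rangle$, where $h\tau^{n}(y)=w(h(y),h(c)^{n})$ for fixed words $w$ and a fixed $c\in L$;
\item[(c)] the mapping classes of one non-exceptional surface.
\end{enumerate}
Indeed, every element of $Mod$ is a product of one automorphism for each vertex and of powers of finitely many fixed commuting Dehn twists. The mapping class group of an exceptional surface is virtually generated by commuting Dehn twists.

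It remains to treat an abelian vertex group. Write it as $A=A_{0}\oplus\mathbb{Z}^{k}$, where $A_{0}$ is the smallest direct summand containing the edge groups. Then $h(A_{0})$ has some finite index $n$ in the cyclic group $h(A)$. The ring $\mathbb{Z}/n$ is a product of local rings, so $SL_{k}(\mathbb{Z}/n)$ is the product of a sequence of elementary subgroups which depends only on $k$. Thus powers of a fixed sequence of transvections, and possibly one change of sign, reproduce the effect on $h$ of any vertex automorphism modulo $h(A_{0})$. Transvections by a basis of $A_{0}$ remove the remaining error. This proves the claim.

For each set $\mathcal{F}$ of one of these types we construct a Diophantine formula $D'$ satisfying (2), such that for non-degenerate $h$, $D'(h,r)$ implies $D(h\alpha,r)$ for all $\alpha\in\mathcal{F}$. Applying this to $\mathcal{F}_{m},\dots,\mathcal{F}_{1}$ in turn gives $D^{\sharp}$. In type (a), take a conjunction.

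In type (b), let $D'$ be the conjunction of the $D(h\tau^{n},r)$ with $|n|\leq k$, for a large $k$. Suppose that $D'(h,r)$ holds and that $n>k$ is the least positive exponent for which $D$ fails. Put $g=h(c)$ and
\[
E_{j}=\{t\in\FF:D(w(h(y),tg^{j}),r)\}\qquad(0\leq j\leq k).
\]
These sets are instances of one Diophantine formula. The element $g^{n-i}$ lies in $E_{j}$ for $j<i$, and not in $E_{i}$. For large $k$ this contradicts Theorem \ref{thm:eq}. Negative exponents are treated symmetrically.

In type (c), describe $h$ by its restrictions to the vertex groups and by one conjugating element for each edge. The data at the surface give a value $\boldsymbol{c}_{h}$ of the tuple $\boldsymbol{c}$, which satisfies the relations \eqref{eq:floor}. Here the $s_{j}$ are read at the neighbouring vertices. Let $r'$ consist of $r$ and the remaining data. All these can be taken to be fixed words in $h(y)$ and $r$, and $D(h,r)$ takes the form $\exists z\,R(\boldsymbol{c}_{h},z,r')=1$. A mapping class $\alpha$ replaces $\boldsymbol{c}_{h}$ by a tuple of words $\alpha(\boldsymbol{c}_{h})$.

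Lemma \ref{lem:formal} provides finitely many shapes of solutions, that is, tuples of words $Z_{i}(\boldsymbol{c},u)$ with $u$ ranging over $\FF$. Let $D'$ say that either $h$ is degenerate, or there are $i$ and $u$ such that
\[
R\bigl(\alpha(\boldsymbol{c}_{h}),Z_{i}(\alpha(\boldsymbol{c}_{h}),u),r'\bigr)=1\quad\text{for all }\alpha.
\]
This system is equivalent to a finite subsystem, so $D'$ is Diophantine. It has the required implication.

For (2), suppose that $h$ is non-degenerate and that $D(h',r)$ holds for all $h'$ agreeing with $h$ on $L_{0}$. Then every solution in $\FF$ of the relations \eqref{eq:floor} extends to a solution of $R$. By Theorem \ref{thm:floor} the same is true in $\Gamma$, so $R(\boldsymbol{c},Z_{i}(\boldsymbol{c},u),r')=1$ in $\Gamma$ for some $i$ and $u$. Applying the retractions $\boldsymbol{c}\mapsto\alpha(\boldsymbol{c}_{h})$ gives $D'(h,r)$.
\end{proof}

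\section{Closed subgroups\label{sec:closed}}

\begin{defn}
A subgroup $\FF\leq G\leq\NF$ is \emph{closed} if it is median-closed and has the following \emph{overlap property}. If $u,v\in G$, $g\in\NF$, and $[1,u]\cap g[1,v]$ has positive length of the same scale as both $|u|$ and $|v|$, then $g\in G$.
\end{defn}

\begin{thm}\label{thm:closed}
Closed subgroups are existentially closed in $\NF$. If $f:G\rightarrow G'$ is an isomorphism between closed subgroups which fixes $\FF$ pointwise, then for every tuple $g$ in $G$, the tuples $g$ and $f(g)$ satisfy the same formulas in $\NF$.
\end{thm}

Fix a closed subgroup $G$ and a tuple of variables $x$. A \emph{condition} is a formula $\psi(x)$ of the form $U(x)=1\wedge\neg D(x)$, with parameters in $G$, where $U$ is a finite system and $D$ is Diophantine. Solvability refers to $\NF$ unless stated otherwise. A homomorphism $f:G\rightarrow\NF$ over $\FF$ is \emph{admissible} if it preserves every universal sentence over $G$ that is true in $\NF$. Write $\psi^{f}$ for the result of applying $f$ to the parameters.

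A condition $\psi_{1}$ is a \emph{reduction} of $\psi$ if:
\begin{itemize}
\item for every admissible $f$, solvability of $\psi_{1}^{f}$ implies solvability of $\psi^{f}$;
\item when $\psi$ is quantifier-free, so is $\psi_{1}$, and solvability of $\psi_{1}$ in $G$ implies solvability of $\psi$ in $G$.
\end{itemize}
This relation is reflexive and transitive.

\begin{prop}\label{prop:reduce}
Every solvable condition has a reduction which is solvable in $G$.
\end{prop}

\begin{proof}
Suppose otherwise. Choose a counterexample $\psi$ and a solution $x^{0}$ whose Zariski closure $V$ over $G$ is minimal. Put $H=\langle G,x^{0}\rangle$. The points of $V$ correspond to the homomorphisms $H\rightarrow\NF$ over $G$, and the non-injective ones have smaller Zariski closure. Hence:
\begin{equation}\label{eq:star}
\text{every point of }V\text{ which solves a reduction of }\psi\text{ is injective on }H.
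\end{equation}
Let $H_{0}\leq H$ be generated by $x^{0}$ and the coefficients of a finite system defining $V$. We shall choose a description of $V$ whose coefficients have the least possible scale, and then lower that scale.

\smallskip
\emph{Step 1: presentations.} Let $X$ be a finite 2-complex, and let $\partial X$ be a subgraph meeting every component, whose edges are labelled by elements of $G$. Glue $X$ to a $K(G,1)$ along $\partial X$ by means of the labels, and let $\pi(X)$ be the resulting fundamental group. A \emph{presentation} is such a complex together with an epimorphism $\rho:\pi(X)\rightarrow H$ over $G$, such that:
\begin{enumerate}
\item[(i)] every homomorphism $\pi(X)\rightarrow\NF$ over $G$ factors through $\rho$;
\item[(ii)] $\rho$ maps every loop of $X$ to an $H$-conjugate of an element of $H_{0}$.
\end{enumerate}
The finite system defining $V$ gives a presentation.

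A homotopy of the gluing map does not change $\pi(X)$. We can therefore make the labels trivial on a maximal forest of $\partial X$, and apply Lemma \ref{lem:centre} in each component. After this normalisation, the greatest length $\lambda(X)$ of a label is zero or has the scale of the translation length of some loop of $\partial X$. By (ii) and Lemma \ref{lem:scales}, only finitely many scales arise in this way. Choose a normalised presentation for which $\lambda=\lambda(X)$ has the least scale.

\smallskip
\emph{Step 2: a short solution.} Divide the 2-cells of $X$ into triangles, and join the vertices outside $\partial X$ to $\partial X$ by a forest. Each edge $e$ then represents an element $y_{e}\in H$. Let $L_{0}$ be generated by $\FF$ and the labels, and let $L$ be generated by $L_{0}$ and the $y_{e}$.

We have $H=\langle G,L\rangle$. By (i), every homomorphism $L\rightarrow\NF$ which fixes $L_{0}$ extends to $H$ over $G$. These homomorphisms are the solutions of a finite system $W(y)=1$ over $L_{0}$, where $y$ is a generating tuple of $L$. Words $x=\xi(y)$ and $y=\eta(x)$ over $G$ identify this solution set with $V$. In particular, $\NF$ satisfies
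\begin{equation}\label{eq:universal}
\forall y\ \bigl(W(y)=1\rightarrow U(\xi(y))=1\bigr).
\end{equation}

If $\lambda$ is finite, then $L_{0}=\FF$, and Lemma \ref{lem:standard} gives a solution of $\psi$ in $G$. So $\lambda$ is infinite. Suppose that $L=L_{1}*L_{2}$ with $L_{0}\leq L_{1}$ and $L_{2}\neq1$. The same lemma gives a solution of $\psi$ which fixes $L_{1}$ and maps $L_{2}$ into $\FF$, contrary to \eqref{eq:star}. So $L$ is freely indecomposable relative to $L_{0}$.

Apply Proposition \ref{prop:sharpD} to $D(\xi(y))$, and let $\psi_{1}$ be the condition $W(\eta(x))=1\wedge\neg D^{\sharp}(\eta(x))$. It is a reduction of $\psi$, by part (2) of that proposition and by \eqref{eq:universal}. By part (1) and \eqref{eq:star}, there is an embedding of $H$ in $\NF$ over $G$ under which $|y|\lesssim\lambda$. We use this embedding from now on.

\smallskip
\emph{Step 3: marking.} Let $\Lambda=\{g\in\NF:|g|\lesssim\lambda\}$, a subgroup containing $L$. Dividing distances by $\lambda$ and taking standard parts turns $\Lambda$ into an $\mathbb{R}$-tree $Y$. Put $G_{\lambda}=G\cap\Lambda$. For a coset $\gamma\in\Lambda/G_{\lambda}$, let $Y_{\gamma}$ be the closed convex hull of its image in $Y$. By the overlap property, the subtrees of distinct cosets share at most one point.

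Let $\tilde{X}$ be the $L$-cover of $X$ in which an edge $e$ from $v$ to $v'$ lifts to edges from $(v,g)$ to $(v',gy_{e})$. Send $(v,g)$ to the image of $g$ in $Y$. Each edge $\tilde{e}$ determines a segment $I_{\tilde{e}}$, and each triangle determines a tripod, possibly degenerate.

A \emph{piece} is a pair $(\tilde{e},\gamma)$ for which the interval $I_{\tilde{e}}\cap Y_{\gamma}$ has positive length. Two pieces are \emph{adjacent} if they have the same coset and lie on sides of one triangle. An edge over $\partial X$ which starts at $(v,g)$ carries at most one piece. Its coset is $gG_{\lambda}$, and its interval is the whole segment. Call a piece \emph{marked} if a chain of adjacent pieces joins it to one of these.

We claim that each edge carries finitely many marked pieces. Call a piece \emph{singular} if its interval contains an endpoint of $I_{\tilde{e}}$ or the centre of an adjoining tripod. The intervals on one edge have disjoint interiors, so there are finitely many $L$-orbits of singular pieces. By convexity, every neighbour of a non-singular piece has the same interval. Pieces over $\partial X$ are singular, so every marked piece has the length of some singular piece. These lengths have a positive minimum, which proves the claim.

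\smallskip
\emph{Step 4: cutting.} The marked pieces define a pattern in the sense of Dunwoody \cite{Du}. In the interior of each edge of $\tilde{X}$ choose, equivariantly, disjoint closed arcs, one for each marked piece and in the same order. In a triangle, a marked coset $\gamma$ appears on two sides if $Y_{\gamma}$ meets the tripod inside one leg, and on three sides otherwise. At most one coset is of the second kind. So the arcs can be joined by disjoint quadrilaterals and at most one hexagon. Every side of these polygons which crosses the triangle joins two ends of intervals that are the same point of $Y$.

Let $K_{0}\subseteq X$ be the image of all the arcs and polygons. Put $K=K_{0}\cup\partial X$, let $X'$ be the closure of $X\setminus K_{0}$, and let $\partial X'=X'\cap K$.

Every component of $K$ meets $\partial X$. Assign to each arc and polygon its coset, and to each edge or vertex over $\partial X$ the coset $gG_{\lambda}$ of any of its vertices $(v,g)$. This function is locally constant on the preimage of $K$. Hence $\rho$ maps every path in $K$ between vertices of $\partial X$ into $G$, and the gluing map extends from $\partial X$ to $K$ compatibly with $\rho$. Label $\partial X'$ by this extension. By van Kampen's theorem, $\pi(X')$ is a quotient of $\pi(X)$ through which $\rho$ factors. Properties (i) and (ii) are inherited, so $X'$ is a presentation.

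The graph $\partial X'$ consists of ends of marked arcs, sides of polygons which cross triangles, and the unmarked parts of $\partial X$. Each lift of one of these determines a point of $Y$. For an unmarked part of $\partial X$ it is the image of an adjoining vertex, which is well defined because an edge of $\partial X$ without a marked arc has a degenerate segment. These points agree where the parts meet. Thus each component of the preimage of $\partial X'$ determines a single point of $Y$, equivariantly.

Consequently every loop of $\partial X'$ fixes a point of $Y$, and has translation length $\ll\lambda$. After normalisation $\lambda(X')\ll\lambda$, contrary to the choice of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Proposition \ref{prop:reduce}, applied to quantifier-free conditions, shows that $G$ and $G'$ are existentially closed. So $f$ and $f^{-1}$ preserve existential and universal formulas, and in particular are admissible. Let $\psi$ be a solvable condition over $G$, and let $x^{1}$ be a solution in $G$ of a reduction $\psi_{1}$. Then $f(x^{1})$ solves $\psi_{1}^{f}$, so $\psi^{f}$ is solvable. The converse holds by symmetry, and Theorem \ref{thm:qe} completes the proof.
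\end{proof}

\section{Separated pairs\label{sec:pairs}}

Let $\fC$ be a countable elementary submodel of $\UU$. Let $p,q$ be tuples in $\NF$, each lying in a pseudofinite set which belongs to $\fC$. Put $\fA=\dcl(\fC,p)$ and $\fB=\dcl(\fC,q)$, and let $A,B,C$ be the intersections of $\fA,\fB,\fC$ with $\NF$. Let $Z\leq\NZ$ be the convex hull of the integers of $\fC$. It contains the integers of $\fA$ and of $\fB$.

\begin{defn}
The pair $(p,q)$ is \emph{separated} over $\fC$ if:
\begin{enumerate}
\item[(S1)] every segment $[a,b]$ with $a\in A$ and $b\in B$ meets $C$;
\item[(S2)] whenever $a\in A$ is a subword of $b\in B$ and $|a|\asymp|b|$, the word $a$ has a subword $w\in C$ with $|w|\asymp|a|$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:pairs}
Let $(p,q)$ and $(p',q')$ be separated over $\fC$. Suppose that $p,p'$ have the same type over $\fC$ in $\UU$, and likewise $q,q'$. Then $(p,q)$ and $(p',q')$ satisfy the same formulas in $\NF$.
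\end{prop}

To prove this we place a separated pair in a closed subgroup. Periodic words force us to adjoin new exponents first, as in Lyndon's construction \cite{Ly}.

\begin{lem}\label{lem:comb}
Let $G_{1},G_{2}$ be median-closed, and put $G_{0}=G_{1}\cap G_{2}$. Suppose that $[1,g]$ meets $g_{1}G_{0}$ whenever $g=g_{1}\cdots g_{n}$, $n\geq2$, is an alternating product of elements of $G_{1}\setminus G_{0}$ and $G_{2}\setminus G_{0}$. Then $\langle G_{1},G_{2}\rangle=G_{1}*_{G_{0}}G_{2}$. This group is median-closed, and its elements are reduced products of elements of $G_{1}\cup G_{2}$.
\end{lem}

\begin{proof}
Such a product is non-trivial, because $1\notin g_{1}G_{0}$. After moving an element of $G_{0}$ from $g_{2}$ to $g_{1}$ we have $g_{1}\in[1,g]$, and induction gives a reduced product.

Let $m$ be the median of three elements $u_{1},u_{2},u_{3}$. Choose a vertex coset of the Bass-Serre tree containing each, and induct on the size of the subtree they span. A single vertex is covered by the hypothesis. Otherwise some leaf carries only one of the elements, say $u_{1}$. The segments $[u_{1},u_{2}]$ and $[u_{1},u_{3}]$ meet the coset of the edge at this leaf, in points $v_{2}$ and $v_{3}$. If one of these lies on $[u_{1},m]$, it can replace $u_{1}$, and the leaf can be removed. If neither does, $m$ is the median of $u_{1},v_{2},v_{3}$, which lie in one vertex coset.
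\end{proof}

A \emph{period} is a non-trivial cyclically reduced word which is not a proper power, and is lexicographically least among the cyclic permutations of itself and its inverse. A \emph{line} of period $c$ is a translate $g\Ax(c)$, and its \emph{nodes} are the vertices $gc^{\mu}$. A line determines its period and its nodes. By the Fine-Wilf theorem, distinct lines of periods $c,c'$ overlap in length less than $|c|+|c'|$, and a segment of length at least $2|c|$ on a line of period $c$ reads a word whose shortest repetition length is $|c|$.

A line is \emph{over} $A$ if its period and one of its nodes lie in $A$. An \emph{$A$-atom} is an element of $A$, or a power $c^{\mu}$ of a period $c\in A$ with $\mu\in Z$. Let $\hat{A}$ be the group generated by the $A$-atoms. For $g\in\hat{A}$, let $\nu(g)$ be the least number of factors outside $A$ in a product of $A$-atoms equal to $g$. The same definitions, and the next lemma, apply to $B$ and $C$.

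\begin{lem}\label{lem:hat}
\begin{enumerate}
\item $\hat{A}$ is obtained from $A$ by amalgamating $c^{Z}$ along $c^{Z}\cap A$, for every period $c\in A$. It is median-closed, and its elements are reduced products of $A$-atoms.
\item Let $g\in\hat{A}$, let $\LL$ be a line over $A$ of period $c$, and let $e$ be a node within $2|c|$ of the projection of $g$ to $\LL$. Then $\nu(e^{-1}g)\leq\nu(g)$, with strict inequality if $e\notin A$.
\item If $g\in\hat{A}\setminus A$, then $e\notin A$ for some such line.
\end{enumerate}
\end{lem}

In (3), the projection of $g$ is infinitely many periods away from every vertex of $A$ on $\LL$, since nodes within finitely many periods of such a vertex lie in $A$.

\begin{proof}
It suffices to prove the lemma when only finitely many periods are used, and we induct on their number. Let $c$ be any one of them, and let $G$ be the group obtained by using the others.

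First, every vertex $z\in G$ on $\Ax(c)$ is within $2|c|$ of a vertex of $A$ on $\Ax(c)$. Indeed, if $z\notin A$, let $\LL'$ be the line given by (3) in $G$. The segment $[1,z]$ follows $\LL'$ for infinitely many periods. So $\LL'\cap\Ax(c)$ is a segment of length less than $2|c|$, with endpoints in $A$. It contains $z$, as otherwise $z$ would project to one of its endpoints. In particular, the centraliser of $c$ in $G$ is $G_{0}=c^{Z}\cap A$.

Let $g=g_{1}\cdots g_{n}$ be an alternating product of elements of $G\setminus G_{0}$ and $c^{Z}\setminus G_{0}$. Each factor $g_{j}\in c^{Z}$ gives a line $\LL_{j}=g_{1}\cdots g_{j-1}\Ax(c)$. Consecutive lines are distinct, so their projections to one another have length less than $2|c|$. Since $G$ is median-closed, the previous paragraph locates these projections. The preceding line, or the vertex $1$ if there is none, projects to $\LL_{j}$ within finitely many periods of $g_{1}\cdots g_{j-1}G_{0}$. The following line, or the vertex $g$, projects within finitely many periods of $g_{1}\cdots g_{j}G_{0}$.

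These two cosets are infinitely many periods apart. Hence $[1,g]$ runs along every $\LL_{j}$ between the two projections, and meets both cosets. Lemma \ref{lem:comb} gives (1).

We have also shown that if the normal form of an element begins with a factor $c^{\mu}\notin A$, then the element projects to $\Ax(c)$ within finitely many periods of $c^{\mu}G_{0}$. Since $c$ was arbitrary, translation by an element of $A$ gives (3). In (2), the element $e^{-1}g$ projects within $2|c|$ of $1$, so its normal form does not begin with such a factor. Multiplying it by $e\in Ac^{Z}$ therefore leaves $\nu$ unchanged if $e\in A$, and raises it by one otherwise.
\end{proof}

In the next three lemmas $(p,q)$ is separated over $\fC$.

\begin{lem}\label{lem:overlap}
Let $I=[g,gu]$ and $I'=[g',g'v]$, where $u$ is an $A$-atom and $v$ is a $B$-atom. If $|I|\asymp|I'|\asymp|I\cap I'|>0$, then $g\hat{A}$ meets $g'\hat{B}$. The same holds with $(A,A)$, $(B,B)$ or $(C,C)$ in place of $(A,B)$.
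\end{lem}

\begin{proof}
Let $\lambda=|I\cap I'|$. If $\lambda$ is finite, then $g\FF=g'\FF$, so assume it is infinite. If $u\in A$, then $A$ contains the prefixes of $u$ of length $\lfloor i|u|/n\rfloor$ for finite $i\leq n$. In that case every subsegment of $I$ of scale $\lambda$ contains a subsegment of that scale with endpoints in $gA$.

Suppose that a subsegment $J$ of $I\cap I'$ of scale $\lambda$ lies on a line of period $c$, with $|c|\ll\lambda$. If $u\notin A$, then $u$ is a power with infinite exponent, so $I$ lies on the same line and $g$ is a node. If $u\in A$, a long subsegment of $J$ with endpoints in $gA$ determines $c$ and a node. In both cases the nodes in $J$ lie in $g\hat{A}$. Likewise they lie in $g'\hat{B}$.

If there is no such $J$, then $u\in A$ and $v\in B$. By (S2), a subsegment of $I\cap I'$ of scale $\lambda$ reads a word $w\in C$. This word has finitely many occurrences in $u^{\pm1}$ and in $v^{\pm1}$, since two occurrences at distance $\ll\lambda$ would provide a segment $J$. Every occurrence is therefore definable over $\fA$ or $\fB$ respectively, and the subsegment starts in $gA\cap g'B$. When the two groups coincide, $w$ can be chosen in that group without using (S2).
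\end{proof}

\begin{lem}\label{lem:sep}
Every segment $[a,b]$ with $a\in\hat{A}$ and $b\in\hat{B}$ meets $\hat{C}$. In particular, $\hat{A}\cap\hat{B}=\hat{C}$.
\end{lem}

\begin{proof}
Induct on $\nu(a)+\nu(b)$. If $a\notin A$, choose a line $\LL_{a}$ by Lemma \ref{lem:hat}(3). If $b\notin B$, choose $\LL_{b}$ in the same way.

Suppose that one of these, say $\LL_{a}$, contains two vertices of $C$ at least two periods apart. Then it is a line over $C$. If $[a,b]$ contains one of its nodes, we are done. Otherwise $a$ and $b$ project within one period of a common node $e\in\hat{C}$. By Lemma \ref{lem:hat}(2), translation by $e^{-1}$ lowers $\nu(a)$ and does not raise $\nu(b)$, so induction applies.

In the remaining case we approximate $a$ by an element $\alpha\in A$. If $a\in A$, put $\alpha=a$. Otherwise $[1,a]$ follows $\LL_{a}$ up to the projection $z$ of $a$. There are nodes of $A$ on both sides of $z$. The vertices of $C$ on $\LL_{a}$ lie within two periods of one another, and infinitely many periods from $z$. So there is a node $\alpha\in A$ beyond $z$ such that $[z,\alpha]$ misses $C$. In either case:
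\begin{enumerate}
\item[(i)] every vertex of $C$ on $[1,\alpha]$ lies on $[1,a]$;
\item[(ii)] every edge of $[1,a]$ which starts at a vertex of $A$ belongs to $[1,\alpha]$.
\end{enumerate}
Indeed, (ii) holds because no vertex of $A$ projects to $z$. Define $\beta\in B$ from $b$ in the same way.

By (S1) there is $w\in C$ on $[\alpha,\beta]$. By (i) it lies on $[1,a]$ or on $[1,b]$. If $w\notin[a,b]$, these two segments share an edge starting at $w$. By (ii), so do $[1,\alpha]$ and $[1,\beta]$, contrary to $w\in[\alpha,\beta]$.
\end{proof}

\begin{lem}\label{lem:amalgam}
The group $G=\langle\hat{A},\hat{B}\rangle$ is the amalgam $\hat{A}*_{\hat{C}}\hat{B}$, and it is closed.
\end{lem}

\begin{proof}
We verify the hypothesis of Lemma \ref{lem:comb}. Let $a\in\hat{A}$, and let $g$ be an alternating product beginning with $b\in\hat{B}\setminus\hat{C}$. We show that $[a,g]$ meets $\hat{C}$, together with the symmetric statement, by induction on the number of factors of $g$. One factor is covered by Lemma \ref{lem:sep}.

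Suppose that $[a,g]$ misses $\hat{C}$. Put $c_{0}=1$, and let $m$ be the projection of $c_{0}$ to $[a,g]$. By induction, $[c_{0},g]$ contains a point $b_{0}\in b\hat{C}$. By Lemma \ref{lem:sep}, $[a,b_{0}]$ contains a point $c_{1}\in\hat{C}$. As $c_{1}\notin[a,g]$, the points $c_{0},b_{0},c_{1}$ lie in this order on $[c_{0},m)$. Repeating the argument gives distinct points
\[
c_{0},\ b_{0},\ c_{1},\ b_{1},\ c_{2},\ b_{2}
\]
in this order, with $c_{i}\in\hat{C}$ and $b_{i}\in b\hat{C}$.

The segment $[c_{1},c_{2}]$ is a concatenation of $C$-atoms. So $b_{1}$ lies in a non-degenerate subsegment $I$ with endpoints in $\hat{C}$ which reads a word of $C$. (Inside a power, take a single period.) Divide $[b_{0},b_{1}]$ and $[b_{1},b_{2}]$ into $C$-atoms with endpoints in $b\hat{C}$. One of them, $I'$, meets $I$ in a segment of the scale of $|I|$, and its endpoint nearer to $b_{1}$ lies in $I$. The part of $I'$ of length $\min(|I|,|I'|)$ at that endpoint again reads a $C$-atom. By Lemma \ref{lem:overlap}, $\hat{C}$ meets $b\hat{C}$, a contradiction.

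Thus $G$ is the amalgam, it is median-closed, and its elements are reduced products of atoms. In the situation of the overlap property, some atom of $[1,u]$ and some atom of $g[1,v]$ overlap in a segment of the scale of $|u|$. By Lemma \ref{lem:overlap}, $G$ meets $gG$, so $g\in G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pairs}]
Use primes for the objects of $(p',q')$. There are isomorphisms $\theta_{1}:\fA\rightarrow\fA'$ and $\theta_{2}:\fB\rightarrow\fB'$ over $\fC$, taking $p$ to $p'$ and $q$ to $q'$. By (S1), applied to powers of a generator, an integer of $\fC$ lies between any integer of $\fA$ and any integer of $\fB$. Hence $\theta_{1}\cup\theta_{2}$ is well defined on integers, and preserves linear inequalities and congruences. By Presburger's quantifier elimination and homogeneity, it extends to an automorphism $\theta$ of the ordered group $\NZ$. This automorphism preserves $Z$.

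By Lemma \ref{lem:hat}(1), the rules $a\mapsto\theta_{1}(a)$ and $c^{\mu}\mapsto\theta_{1}(c)^{\theta(\mu)}$ define an isomorphism $\hat{A}\rightarrow\hat{A}'$. There is a similar isomorphism $\hat{B}\rightarrow\hat{B}'$, and the two restrict to the same automorphism of $\hat{C}$. By Lemma \ref{lem:amalgam} they combine to an isomorphism of closed subgroups over $\FF$, taking $(p,q)$ to $(p',q')$. Apply Theorem \ref{thm:closed}.
\end{proof}

\section{Counting incidences\label{sec:count}}

\subsection{Proof of the upper bound}

Every pair can be separated at the cost of a few choices from short lists. Part (1) of the next lemma is the usual centroid decomposition of a tree. Part (2) adapts the sampling of subwords used in string algorithms (cf. \cite{KK}).

\begin{lem}\label{lem:lists}
Let $\mathcal{V}\subseteq\FF$ have at most $N$ elements, where $N\geq2$.
\begin{enumerate}
\item Each $v\in\mathcal{V}$ can be given a list of at most $1+\log_{2}N$ vertices, so that the lists of any $v,v'\in\mathcal{V}$ share a vertex of $[v,v']$.
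\item For every $k\geq1$, each $v\in\mathcal{V}$ can be given a list of $O_{k}(\log N)$ words, with the following property. If $v\in\mathcal{V}$ is a subword of $v'\in\mathcal{V}$, $|v|\geq4$ and $|v'|\leq k|v|$, then their lists share a subword of $v$ of length at least $|v|/8$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose a vertex such that each complementary component contains at most half of $\mathcal{V}$. Add it to every list, and repeat inside each component.

(2) For $|v|\geq4$, let $\tau=\tau(v)$ be the power of two with $4\tau\leq|v|<8\tau$. Call $v$ \emph{aperiodic} if its first $\tau$ subwords of length $3\tau$ are distinct.

Fix a power of two $\tau$, and select words of length $3\tau$ independently, with probability $\min(1,4\ln N/\tau)$. An aperiodic $v$ with $\tau(v)=\tau$ contains a selected word with probability at least $1-N^{-4}$. By Chernoff's inequality, with at least the same probability a given word of length at most $8k\tau$ contains $O_{k}(\log N)$ distinct selected words. Fix a selection for which both statements hold throughout $\mathcal{V}$.

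The list of $v'$ has the following entries for each power of two $\tau$ with $4\tau\leq|v'|\leq8k\tau$. It contains the selected subwords of $v'$ of length $3\tau$. For each block of $v'$ between positions $i\tau$ and $(i+2)\tau$, it also contains the lexicographically least subword of length $\tau$ of that block.

For an aperiodic $v$ the conclusion is immediate. Otherwise, with $\tau=\tau(v)$, the word $v$ contains a subword of length $3\tau$ with a repetition length less than $\tau$. This subword contains a block of $v$ and a block of $v'$. The two blocks have the same set of subwords of length $\tau$, so they contribute the same entry.
\end{proof}

\begin{proof}[Proof of Theorem A]
Parameters of $\varphi$ can be absorbed into $x$. For each $N$ the assertion is a first-order sentence, and all non-abelian free groups are elementarily equivalent \cite{KM1,S6}. So it suffices to consider $\FF$.

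Suppose that no $c$ works. By saturation there are pseudofinite sets $P,Q$ whose incidence graph is $K_{s,s}$-free and has more than $N(\log_{2}N)^{c}$ edges for every finite $c$. Let $J$ be the set of non-negative integers bounded by some finite power of $\log_{2}N$. A finite tuple in $J$ can be coded by a single element of $J$. Put $\fC_{0}=\dcl(P,Q)$.

For a $\fC_{0}$-definable function $f$ and a finite $c$, at most $N((\log_{2}N)^{c}+1)$ edges $(p,q)$ satisfy $p=f(q,j)$ for some $0\leq j\leq(\log_{2}N)^{c}$. The same holds with $p$ and $q$ exchanged. By saturation there is an edge $(p,q)$ with
\[
p\notin\dcl(\fC_{0},q,J)\qquad\text{and}\qquad q\notin\dcl(\fC_{0},p,J).
\]
Let $\mathfrak{D}$ be the intersection of these two definable closures. We construct countable submodels $\fC_{0}\subseteq\fC_{1}\subseteq\cdots$ of $\mathfrak{D}$.

Let $a\in\dcl(\fC_{n},p)$ and $b\in\dcl(\fC_{n},q)$ be words. Write $a=f(p)$ and $b=g(q)$, for word-valued functions $f,g\in\fC_{n}$ on $P$ and $Q$. Apply Lemma \ref{lem:lists} inside $\fC_{n}$ to $f(P)\cup g(Q)$, for every finite $k$. An entry common to the lists of $a$ and $b$ lies in $\mathfrak{D}$, since its positions in the two lists belong to $J$. Let $\fC_{n+1}$ be generated by $\fC_{n}$ and the countably many common entries which the lemma provides, as $a$, $b$ and $k$ vary. Then $(p,q)$ is separated over $\fC=\bigcup_{n}\fC_{n}$, and $p,q\notin\fC$.

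Choose distinct realisations $p_{1},\dots,p_{s}$ of the type of $p$ over $\fC$. Then choose successively realisations $q_{j}$ of the type of $q$ over $\fC$, such that the type of $q_{j}$ over $\fC,p_{1},\dots,p_{s},q_{1},\dots,q_{j-1}$ is finitely satisfiable in $\fC$. The $q_{j}$ are distinct, because $q\notin\fC$. Also $p_{i}\in P$ and $q_{j}\in Q$.

Every pair $(p_{i},q_{j})$ is separated over $\fC$. Property (S1) passes to it from $(p,q)$, since whether $w\in[a,b]$ depends only on the first letters, if any, of $w^{-1}a$ and $w^{-1}b$. For (S2), let $a\in\dcl(\fC,p_{i})$ be a subword of $b\in\dcl(\fC,q_{j})$ of the same infinite scale. Cutting $b$ at suitable rational fractions of its length gives a subword $g(q_{j})$ of $a$ of length at least $|a|/2$, where $g\in\fC$. By finite satisfiability, $g(m)$ has the same property for some $m\in\fC$. When $|a|$ is finite, $a$ itself lies in $\fC$.

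By Proposition \ref{prop:pairs}, $\varphi(p_{i},q_{j})$ holds for all $i,j\leq s$. This is a copy of $K_{s,s}$, a contradiction.
\end{proof}

\subsection{Sharpness and fields}

\begin{prop}\label{prop:sharp}
Let $(a,b)$ be the basis of $\FF$, and let $\varphi_{d}(x,y)$ say that $x^{-1}y$ is a product of $d\geq1$ conjugates of $a$. There is $\delta>0$ such that, for arbitrarily large $N$, the formula $\varphi_{d}$ has a $K_{2,2}$-free incidence graph on $N$ vertices with at least $\delta N(\log N)^{d/3}$ edges.
\end{prop}

\begin{proof}
For $I\subseteq\{1,\dots,k\}$ put $x_{I}=\prod_{i\in I}b^{i}ab^{-i}$, in increasing order. Then $\varphi_{d}(x_{I},x_{I'})$ holds exactly when $I\subseteq I'$ and $|I'\setminus I|=d$. Sufficiency is clear, and necessity follows by abelianising the normal closure of $a$.

Take $k=2m+d$, and consider the sets of sizes $m$ and $m+d$. Their graph is regular, of degree $\Theta(k^{d})$. Two vertices on one side which differ by exchanging $i\leq d$ elements have $O(k^{d-i})$ common neighbours. So each vertex lies in $O(k^{2d})$ four-cycles, and by symmetry each edge lies in $O(k^{d})$ of them.

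Keep each vertex with probability $\varepsilon k^{-2d/3}$, and then delete every vertex of a surviving four-cycle. Given that an edge is kept, it loses an endpoint with probability $O(\varepsilon^{3}+\varepsilon^{2}k^{-d/3})$. This is less than $1/2$ for a small fixed $\varepsilon$. Hence some outcome has average degree $\Omega(k^{d/3})$, while $\log_{2}N\leq k$.
\end{proof}

\begin{cor}\label{cor:field}
Let $M$ be elementarily equivalent to a non-abelian free group, and let $\mathbb{K}$ be an infinite field. There is no map $\mathbb{K}\rightarrow M^{n}$ under which the relation $y=ux+v$ is the preimage of a relation definable in $M$. Thus $M$ does not locally trace define an infinite field in the sense of \cite{W}, and in particular does not interpret one.
\end{cor}

\begin{proof}
Such a map would realise every finite graph of points $(x,y)$ and lines $(u,v)$ as an incidence graph of one formula. These graphs are $K_{2,2}$-free. In characteristic zero, take integers $0\leq x,u<m$, $0\leq v<m^{2}$ and $0\leq y<2m^{2}$. This gives $3m^{3}$ vertices and $m^{4}$ edges.

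In positive characteristic, choose $t\in\mathbb{K}$ which is a root of no non-zero polynomial of degree less than $2k$ over the prime field. Let $x,u$ range over polynomials in $t$ of degree less than $k$, and $y,v$ over those of degree less than $2k$. This again gives $\Omega(N^{4/3})$ edges. In both cases Theorem A is contradicted.
\end{proof}

\end{document}
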